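\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\zp}{\z_p}
\newcommand{\zpn}{\z/p^n\z}
\newcommand{\fp}{{\mathbb F}_p}
\newcommand{\ord}{\operatorname{ord}_p}
\newcommand{\Wb}{\overline{W}}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}

\begin{document}
\title[Cycles of Polynomial Mappings mod $p^n$]
{A Short Proof of the Structure Theorem for Polynomial Mappings Modulo an
Odd Prime Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and $f$ a polynomial over $\z$ or $\zp$.  A
theorem of desJardins and Zieve describes how a cycle of $f$ mod $p^n$
lifts to the higher powers of $p$.  We prove it, with the same sharp
bounds, by one telescoping sum and one comparison of leading
coefficients.
\end{abstract}


\maketitle


\section{Introduction}

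Let $p$ be an odd prime and $f$ a polynomial over $\z$ or $\zp$.  Every
cycle of $f$ mod $p^{n+1}$ reduces to a cycle mod $p^n$, so the cycles
for all $n$ form a tree.  The main result of desJardins and
Zieve~\cite{DZ} is a set of rules governing this tree.  They are spread
over Sections 3, 4, 6 and Appendix~B of that paper; we collect them in
Sections~\ref{lifting} and~\ref{goals}, and give a new proof in
Section~\ref{structures}.  The later sections recover the results
of~\cite{DZ} on periodic orbits in $\zp$, whose possible lengths were also
found by Pezda~\cite{Pezda}.

The original proof attaches two numbers to each cycle and follows them
down the tree by recurrences.  Growth at $n=1$ requires a separate
expansion of the iterates mod $p^3$.  The hardest rule, for partial
splitting, requires passing to a $p$-adic periodic point, where a lemma, a
proposition and two corollaries control the higher derivatives of an
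iterate.  A.~Fan and Liao~\cite[\S2]{FL} restate the rules and refer
to~\cite{DZ} for their proofs, and S.~Fan and Liao~\cite[\S4]{SFL} use the
same recurrences over extensions of ${\mathbb Q}_p$.
Nara~\cite[\S4]{Nara} proves that growth persists by expanding the
iterates, for all $n$ at once.  For the partial splitting rule we know of
no earlier proof besides the original one.

The proof below needs no such recurrences, no expansion of the iterates,
and no periodic point.  We rescale a residue class, subtract the identity
from a suitable iterate, divide by the largest possible power of $p$, and
reduce mod~$p$.  The rules for splitting and for partial splitting then
say the same thing: the resulting polynomial has degree at most one.

Several ingredients are borrowed.  The classification in
Section~\ref{lifting} is that of~\cite{DZ}, and the sum of squares which
singles out $p=3$ occurs in both \cite{DZ} and~\cite{Nara}.  Rescaling a
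residue class, and summing displacements around a cycle, are standard
devices.  That a map commutes with its iterates is exploited in
\cite[Lemma~1]{DZ}, to compare lowest-order terms at a fixed point.  Our
equation~\eqref{julia} is an instance of Julia's equation, familiar in
$p$-adic dynamics from the work of Lubin~\cite{Lubin} and
Rivera-Letelier~\cite{RL}.


\section{Notation}

Throughout, $p$ is an odd prime, $f\in\zp[x]$, and $n\ge1$.  An exponent
on a map indicates iteration, a bar indicates reduction mod $p$, and
polynomials are reduced coefficient by coefficient.  A cycle {\em at level
$n$} is a cycle of the map induced by $f$ on $\zpn$.  Its {\em lifts} are
the cycles at level $n+1$ which reduce to it, and its {\em descendants}
are the cycle itself, its lifts, their lifts, and so on.

We fix a $k$-cycle $\sigma$ at level $n$ and a {\em base point} for it,
meaning any $x_1\in\zp$ whose class lies in $\sigma$.  Put
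\begin{equation*}
g=f^k,\qquad a=g'(x_1),\qquad b=\frac{g(x_1)-x_1}{p^n},\qquad
c=\frac{g''(x_1)}{2}.
\end{equation*}


\section{Cycle lifting}
\label{lifting}

In the coordinate $t$ given by $y=x_1+p^nt$, the map $g$ becomes
\begin{equation*}
G(t)=\frac{g(x_1+p^nt)-x_1}{p^n}=b+at+p^nct^2+\cdots\in\zp[t].
\end{equation*}
For $r\ge1$ we have $G^r(t)=(g^r(x_1+p^nt)-x_1)/p^n$.  Since
$g^r(x_1+X)\in\zp[X]$, it follows that
\begin{equation}
\label{coeff}
p^{n(j-1)}\text{ divides the coefficient of $t^j$ in $G^r$, for all $j\ge1$.}
\end{equation}
In particular $G$ reduces to the affine polynomial
$\Phi(t)=\bar b+\bar at$.  Also,
\begin{equation}
\label{dict}
g^r(y)-y=p^n(G^r(t)-t),\qquad
(g^r)'(y)=(G^r)'(t)\equiv a^r\pmod p.
\end{equation}

An orbit of $f$ starting in $x_1+p^n\zp$ returns to that class exactly
every $k$ steps.  So the lifts of $\sigma$ correspond to the cycles of
$\Phi$ on $\fp$, an $r$-cycle giving a lift of length $kr$.  There are
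four cases, which we name as in~\cite{DZ}:
\begin{enumerate}
\item $\sigma$ {\em grows} if $\bar a=1$ and $\bar b\ne0$.  Here $\Phi$
is a nontrivial translation, and there is one lift, of length $kp$.
\item $\sigma$ {\em splits} if $\bar a=1$ and $\bar b=0$.  There are $p$
lifts of length $k$.
\item $\sigma$ {\em grows tails} if $\bar a=0$.  There is one lift, of
length $k$.
\item $\sigma$ {\em partially splits} if $\bar a$ has order $d>1$ in
$\fp^*$.  Here $\Phi$ is multiplication by $\bar a$ about its unique
fixed point, so there is one lift of length $k$ and there are $(p-1)/d$
of length $kd$.
\end{enumerate}
The lengths of the lifts determine the case and the number $d$, so any
base point may be used to find them.

By~\eqref{dict}, passing to a lift of length $kr$ replaces $\bar a$ by
$\bar a^r$.  Hence the lift of length $k$ in case (3) or (4) is again in
that case, with the same $d$, and every other lift in the list grows or
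splits.


\section{Statement of the theorem}
\label{goals}

A cycle at level $N$ is said to {\em split $s$ times} if all its
descendants at levels less than $N+s$ split.  It {\em splits $s$ times and
then grows} if, in addition, all its other descendants grow.

\begin{theorem}[desJardins and Zieve]
\leavevmode
\begin{enumerate}
\item[(I)] Let $\sigma$ grow.  If $p^n>3$, then its lift grows, and hence
so do all its descendants.  If $p^n=3$, then its lift grows when
$b\not\equiv c\pmod3$, and splits otherwise.

\item[(II)] Let $\sigma$ partially split, let $y$ be a base point of any
lift of length $kd$, and put $E=\ord((g^d)'(y)-1)$.
\begin{enumerate}
\item[(a)] If $E<nd$, each lift of length $kd$ splits $E-1$ times and then
grows.
\item[(b)] If $E\ge nd$, each lift of length $kd$ splits $nd-1$ times.
\end{enumerate}

\item[(III)] Let $\sigma$ split, and put $A=\ord(a-1)$ and $B=\ord(b)$.
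\begin{enumerate}
\item[(a)] If $B<\min\{A,n\}$, each lift splits $B-1$ times and then grows.
\item[(b)] If $A\le B$ and $A<n$, then $p-1$ of the lifts split $A-1$
times and then grow.  The remaining lift splits and is again in case
{\rm(b)}, with the same $A$.
\item[(c)] If $\min\{A,B\}\ge n$, each lift splits $n-1$ times.
\end{enumerate}
\end{enumerate}
\end{theorem}


\section{Cycle structures}
\label{structures}

\subsection{If $\sigma$ grows}

By~\eqref{coeff},
\begin{equation*}
G(t)-t\equiv b+(a-1)t+p^nct^2\pmod{p^2}.
\end{equation*}
As $p$ divides $a-1$, the value of the right side mod $p^2$ depends only
on $t$ mod $p$.  The points $t_i=G^i(0)\equiv ib\pmod p$, for
$0\le i<p$, represent each class mod $p$ once, as do the integers $t$
with $|t|<p/2$.  Therefore
\begin{align*}
G^p(0)=\sum_{i=0}^{p-1}\bigl(G(t_i)-t_i\bigr)
&\equiv\sum_{|t|<p/2}\bigl(b+(a-1)t+p^nct^2\bigr)\\
&=pb+p^nc\,\frac{p(p^2-1)}{12}\pmod{p^2}.
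\end{align*}
By~\eqref{dict}, the number $b$ for the lift, at the base point $x_1$, is
$G^p(0)/p$.  Modulo $p$ this is $b$ if $p^n>3$, and is $b+2c\equiv b-c$ if
$p^n=3$.  This proves~(I).

\subsection{If $\sigma$ splits or partially splits}

Let $d\ge1$ be the order of $\bar a$, and put $h=g^d$.  Since
$\Phi^d(t)=t$, we can write
\begin{equation*}
G^d(t)=t+p^eW(t),\qquad e\ge1,\quad W\in\zp[t],\quad \Wb\ne0.
\end{equation*}
(If $G^d(t)=t$, take $e=\infty$, $p^e=0$ and $W=1$.)  For $y=x_1+p^nt$,
equation~\eqref{dict} reads
\begin{equation}
\label{disp}
h(y)-y=p^{n+e}W(t),\qquad h'(y)-1=p^eW'(t).
\end{equation}

Take a lift of length $kd$, and any descendant of it at a level
$N\le n+e$.  This descendant has a base point of the form $y=x_1+p^nt$.
Its length is a multiple of $kd$, and $h(y)\equiv y\pmod{p^N}$, so its
length is $kd$.  By~\eqref{disp}, its numbers $a$ and $b$ are
$1+p^eW'(t)$ and $p^{n+e-N}W(t)$.  Thus it splits if $N<n+e$, and it grows
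if $N=n+e$ and $\Wb(\bar t)\ne0$.  Growth at level $n+e\ge2$ persists,
by~(I).  We conclude:
\begin{itemize}
\item[$(*)$] {\em Each lift of length $kd$ splits $e-1$ times.  It then
grows, provided that $e<\infty$ and the corresponding cycle of $\Phi$
contains no root of $\Wb$.}
\end{itemize}
It remains to find $e$ and the roots of $\Wb$.

\subsection{If $\sigma$ partially splits}
\label{partial}

Choose $x_1$ to be the point $y$ of (II).  Then $E=e+\ord(W'(0))$
by~\eqref{disp}.  If $e\ge nd$, we are therefore in case~(b), which
follows from $(*)$.

Now let $e<nd$, and put $D=\deg\Wb$.  By~\eqref{coeff}, the terms of $G^d$
of degree greater than $d$ are divisible by $p^{nd}$, so $D\le d$.
Computing $G^{d+1}$ in two ways gives
\begin{equation*}
G+p^eW(G)=G(t+p^eW)\equiv G+p^eG'W\pmod{p^{e+1}},
\end{equation*}
so that in $\fp[t]$ we have
\begin{equation}
\label{julia}
\Wb(\Phi(t))=\bar a\,\Wb(t).
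\end{equation}
Comparing leading coefficients gives $\bar a^D=\bar a$, that is,
$D\equiv1\pmod d$.  Since $0\le D\le d$ and $d>1$, we get $D=1$.  Hence
$W'(0)$ is a unit, and $E=e<nd$.  By~\eqref{julia} the unique root of
$\Wb$ is fixed by $\Phi$, so it lies on no $d$-cycle.  Now $(*)$ gives
case~(a), and (II) is proved.

\subsection{If $\sigma$ splits}

Here $d=1$, and
\begin{equation*}
p^eW(t)\equiv b+(a-1)t\pmod{p^n}.
\end{equation*}
In case (a), $e=B$ and $\Wb$ is a nonzero constant.  In case (b), $e=A$
and $\Wb$ has degree one.  In case (c), $e\ge n$.  So $(*)$ accounts for
every lift except the one at the root of $\Wb$ in case~(b).  At a base
point $y=x_1+p^nt$ of that lift, \eqref{disp} gives
\begin{equation*}
\ord(g'(y)-1)=A,\qquad \ord\Bigl(\frac{g(y)-y}{p^{n+1}}\Bigr)\ge A,
\end{equation*}
so the lift splits and is in case (b) with the same $A$.  This proves
(III), and with it the Theorem.\qed

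\medskip
The three conclusions in (III) are mutually exclusive, and they determine
$B$ in case (a) and $A$ in case (b).  So these data, too, are independent
of the base point.


\section{Periodic orbits of $f$}

The Theorem yields the result of \cite[\S7]{DZ} and~\cite{Pezda} in the
same way as in~\cite{DZ}.

\begin{corollary}
The length of a periodic orbit of $f$ in $\zp$ has the form $kd$ with
$1\le k\le p$ and $d\mid p-1$, or else equals $9$ with $p=3$.
\end{corollary}

\begin{proof}
Let $\sigma_n$ be the reduction of the orbit mod $p^n$, and let $k\le p$
be the length of $\sigma_1$.  For large $n$, the cycle $\sigma_n$ is as
long as the orbit.  So by (I), no $\sigma_n$ with $p^n>3$ grows.  Once the
length has changed, all later cycles grow or split
(Section~\ref{lifting}), and hence split.  Thus the length changes at most
once: by a factor dividing $p-1$, or by a factor $3$ when $p^n=3$.  In the
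latter event it becomes $3\cdot1$, $3\cdot2$ or $9$.
\end{proof}

All these lengths occur; see Section~\ref{examples}.


\section{Lifts of a periodic orbit}

The description in \cite[\S\S8--9]{DZ} of the cycles near a periodic orbit
can also be read from $(*)$.  Suppose that $\sigma$ has a base point
$x_1=\alpha$ with $g(\alpha)=\alpha$, and that $a=g'(\alpha)$ is a unit, of
order $d\ge1$ mod $p$.  Then $\Phi(t)=\bar at$.  The lifts which do not
pass through $\alpha$ have length $kd$, and correspond to the cycles of
$\Phi$ in $\fp^*$.  With $h=g^d$, write
\begin{equation*}
h(x)-x=\sum_{j\ge1}\gamma_j(x-\alpha)^j,\qquad\text{so that}\qquad
p^eW(t)=\sum_{j\ge1}p^{n(j-1)}\gamma_jt^j.
\end{equation*}
Assume that $h$ is not the identity.  Let $\gamma_\ell$ be the first
nonzero coefficient, and put $m=\ord(\gamma_\ell)$.
\begin{enumerate}
\item If $\ell=1$ and $m<nd$, then $e\le m<nd$.  So $\deg\Wb\le1$, by
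Section~\ref{partial} if $d>1$ and by~\eqref{coeff} if $d=1$.  As
$W(0)=0$, we find that $\Wb$ is a scalar multiple of $t$ and $e=m$.
\item If $\ell>1$ and $m<n$, the formula for $p^eW$ shows that $\Wb$ is a
scalar multiple of $t^\ell$ and $e=n(\ell-1)+m$.
\end{enumerate}
In both cases, each lift not passing through $\alpha$ splits
$n(\ell-1)+m-1$ times and then grows.

We have made no use of the divisibility statement
\cite[Proposition~1]{DZ}, on which the original proof of (II) rests.  It
has a short proof of its own, by the linear algebra behind formal
linearization.

\begin{proposition}
Each of $\gamma_2,\dots,\gamma_d$ is divisible by $\gamma_1=a^d-1$.
\end{proposition}

\begin{proof}
Let $T$ be the operator $\varphi\mapsto\varphi\circ g$ on the
$\zp$-module
\begin{equation*}
M=(x-\alpha)\zp[x]\big/(x-\alpha)^{d+1}\zp[x].
\end{equation*}
In the basis $(x-\alpha)^j$, $1\le j\le d$, it is triangular, with diagonal
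entries $a,a^2,\dots,a^d$.  These are distinct mod $p$, so $T$ is
diagonalizable over $\zp$.  The eigenvalues $a^{jd}-1$ of $T^d-1$ are
multiples of $a^d-1$.  Hence the class of $h(x)-x=(T^d-1)(x-\alpha)$ lies
in $(a^d-1)M$.
\end{proof}


\section{Odds and ends}

\subsection{The bound $nd$}

Let $\zeta\in\zp$ be a root of unity of order $d>1$, and take
$f(x)=\zeta x(1+x^d-p^{nd})$.  The fixed point $0$ at level $n$ partially
splits.  The point $y=p^n$ has period $d$ in $\zp$, so no cycle through it
grows, while $(f^d)'(y)=(1+dp^{nd})^d$ gives $E=nd$.  Thus (II)(a) does not
extend to $E=nd$.

On the other hand, $(*)$ holds however large $e$ is.  So even in cases
(II)(b) and (III)(c), when $e$ is finite it determines the tree below each
lift of length $kd$ which avoids the roots of $\Wb$.  By~\eqref{coeff}
there are at most $1+e/n$ such roots.

\subsection{Orbits of every allowed length}
\label{examples}

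Suppose that $q\in\zp[x]$ has a periodic orbit $S\subset p\zp$ of length
$r$.  Put $P(x)=\prod_{s\in S}(x-s)$, and let $1\le k\le p$.  The monic
polynomials $P(x-i)$, for $0\le i<k$, are pairwise coprime mod $p$, hence
comaximal in $\zp[x]$.  So there is an $f\in\zp[x]$ which is congruent to
$x+1$ mod $P(x-i)$ for $i<k-1$, and to $q(x-k+1)$ mod $P(x-k+1)$.  It has
an orbit of length $kr$.  Taking $q(x)=\zeta x$ and the orbit of $p$, for a
root of unity $\zeta$, gives any $r$ dividing $p-1$.  For $p=3$, the orbit
$0\mapsto3\mapsto-3\mapsto0$ of $q(x)=3-x(x+1)/2$ gives $r=3$.

The same lengths occur over $\z[x]$.  After adding $u\prod_iP(x-i)$ to
$f$, the derivative of $f^{kr}$ on the orbit is a nonconstant polynomial in
$u$, so it differs from $1$ for some $u\in\zp$.  By Hensel's lemma, an orbit
of length $kr$ then survives any small enough change in the coefficients,
and $\z$ is dense in $\zp$.


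\end{document}
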